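\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bfw}{\boldsymbol{w}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}

\title{A short proof of the scaling limit for critical\\ inhomogeneous random graphs with finite third moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

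\begin{abstract}
Bhamidi, van der Hofstad and van Leeuwaarden showed that the rescaled component sizes of a critical rank-1 random graph with finite third moments converge in $\ell^2$ to the excursion lengths of a Brownian motion with parabolic drift. We give a short, self-contained proof. Using a known queueing representation, we draw each component as a square on the diagonal of the quadrant. The squared $\ell^2$ distance between two ranked sequences of side lengths is at most the area of the symmetric difference of the two pictures. The passage from the exploration walk to the component sizes then reduces to dominated convergence and one geometric series. No result on convergence of excursions, size-biased point processes or the multiplicative coalescent is needed.
\end{abstract}

\noindent{\bf MSC2020 subject classification.} 60C05, 05C80, 60F17.

\section{Introduction}

\subsection{Model}\label{sec-mod}

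Let $\bfw=(w_1,\ldots,w_n)$ be non-negative weights, which may depend on $n$, and put $l_n=\sum_i w_i$. Fix $t\in\mathbb{R}$, and let $n$ be large enough that $1+tn^{-1/3}>0$. The \emph{Norros--Reittu graph} $\GG_n^t(\bfw)$ of \cite{NR} has vertex set $[n]=\{1,\ldots,n\}$, and distinct vertices $i,j$ are joined, independently for different pairs, with probability
\begin{equation}\label{pij}
p_{ij}=1-\e^{-qw_iw_j},\qquad\text{where}\quad q=\frac{1+tn^{-1/3}}{l_n}.
\end{equation}
Its component sizes are denoted by $\CC_n^1(t)\ge\CC_n^2(t)\ge\cdots$, padded with zeros.

Let $W\ge0$ be a random variable with $\mu=\expec[W]>0$ and $\sigma_3=\expec[W^3]<\infty$. We work at criticality, which means that $\nu=\expec[W^2]/\expec[W]=1$. The hypotheses of Bhamidi, van der Hofstad and van Leeuwaarden \cite{BHL} are the following.

\paragraph{(a) Largest weight.} $\max_i w_i=o(n^{1/3})$.

\paragraph{(b) Empirical distribution.} The empirical law of $w_1,\ldots,w_n$ converges weakly to the law of $W$.

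\paragraph{(c) Moments.} $\frac1n\sum_i w_i^k=\expec[W^k]+o(n^{-1/3})$ for $k=1,2$, and $\frac1n\sum_i w_i^3\to\sigma_3$.

\bigskip\noindent
For random weights, these statements are required in probability. All that we use of them is
\begin{equation}\label{hyp}
\max_i w_i=o(n^{1/3}),\qquad \frac{l_n}{n}\to\mu,\qquad
\frac{1}{l_n}\sum_i w_i^2=1+o(n^{-1/3}),\qquad \frac1n\sum_i w_i^3\to\sigma_3 .
\end{equation}

The \emph{excursion intervals} of a continuous function $f$ on $[0,\infty)$ are the connected components of $\{s: f(s)>\min_{[0,s]}f\}$. Let $B$ be a standard Brownian motion, and let $\gamma_1(t)\ge\gamma_2(t)\ge\cdots$ be the lengths of the excursion intervals of $W^t(s)=B(s)+st-s^2/2$. These lengths are square summable, and so can be ranked. This is due to Aldous \cite{Aldous}, and is also a by-product of the proof below. We equip non-increasing square-summable sequences with the $\ell^2$ metric $d(\alpha,\beta)=(\sum_i(\alpha_i-\beta_i)^2)^{1/2}$.

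\begin{Theorem}[Critical component sizes {\cite[Theorem 1.1]{BHL}}]\label{thm-main}
Suppose that $\nu=1$ and {\rm(a)--(c)} hold, or merely that \eqref{hyp} holds with $\mu,\sigma_3\in(0,\infty)$. Then, in the $\ell^2$ topology, as $n\to\infty$,
\begin{equation}\label{main}
\big(n^{-2/3}\CC_n^i(t)\big)_{i\ge1}\convd
\big(\mu\sigma_3^{-1/3}\gamma_i(t\mu\sigma_3^{-2/3})\big)_{i\ge1}.
\end{equation}
\end{Theorem}

It is convenient to absorb the constants into the process. Put
\begin{equation}\label{Wstar}
W_*(s)=\sqrt a\,B(s)+st-\frac{bs^2}{2},\qquad a=\frac{\sigma_3}{\mu},\qquad b=\frac{\sigma_3}{\mu^2}.
\end{equation}
For $c=\mu\sigma_3^{-1/3}$ we have $\sqrt{ac}=bc^2=\sigma_3^{1/3}$. By Brownian scaling, $W_*(c\,\cdot)$ therefore has the law of $\sigma_3^{1/3}W^{t\mu\sigma_3^{-2/3}}$. Thus the limit in \eqref{main} is distributed as the ranked sequence $\gamma^*$ of excursion lengths of $W_*$.

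\subsection{Overview of the proof}\label{sec-overview}

We make two reductions. First, we take the weights to be deterministic. For random weights, every subsequence has a further subsequence along which \eqref{hyp} holds almost surely. Along it one conditions on the weights and uses bounded convergence.

Second, we discard the vertices of weight zero, leaving $n$ and $l_n$ unchanged. They are isolated, so this moves the left side of \eqref{main} by at most $(n\cdot n^{-4/3})^{1/2}=n^{-1/6}$ in $\ell^2$. Let $V$ be the set of remaining vertices and $m=\#V$. Since $m\ge l_n/\max_i w_i$, we have $mn^{-2/3}\to\infty$.

The proof rests on two constructions, which we describe next.

\paragraph{Cluster exploration by a queue.}
Regard the vertices as customers of a single server. Vertex $i\in V$ arrives at time $E_i$ and needs service time $y_i$. The $E_i$ are independent exponential variables with rates $r_i$, and
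\begin{equation}\label{ry}
r_i=n^{2/3}qw_i,\qquad y_i=n^{-2/3}w_i .
\end{equation}
The \emph{workload} starts at $0$, jumps by $y_i$ at time $E_i$, and decreases at unit speed while it is positive. A \emph{busy period} is a maximal interval of positive workload, and a \emph{block} is the set of vertices arriving in one busy period. Blocks do not depend on the order of service. We ignore the null event that an arrival coincides with another arrival or with the end of a service.

\begin{Lemma}[Blocks are components \cite{Limic,MR,BDW}]\label{lem-queue}
Let $U\subseteq V$, and admit only the vertices of $U$ to the queue. The partition of $U$ into blocks has the same law as the partition of $U$ into components of the subgraph of $\GG_n^t(\bfw)$ induced by $U$.
\end{Lemma}

\begin{proof}
Consider the following procedure, which sorts $U$ into classes. It keeps a set of active vertices, initially empty, and a set of neutral vertices, initially $U$, and stops when both are empty.
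\begin{itemize}
\item[(i)] If no vertex is active, choose a neutral vertex with probability proportional to its weight. It becomes active and starts a new class.
\item[(ii)] Otherwise, remove the active vertex $i$ with the smallest label. Each neutral vertex $j$, independently with probability $p_{ij}$, becomes active and joins the current class.
\end{itemize}
We can run the procedure on the graph by activating in (ii) the neutral neighbors of $i$. No pair is examined twice, so the probabilities are correct, and the classes are the components.

We can also run it on the queue. Call the waiting vertices active and those yet to arrive neutral. Let the server always take the active vertex with the smallest label and serve it without interruption. Each service and each idle period begins at a stopping time. Given the past, the residual arrival times of the neutral vertices are then independent exponentials with their original rates. Hence an idle period is ended by $j$ with probability proportional to $r_j$, which is rule (i). During the service of $i$, each neutral $j$ arrives independently with probability $1-\e^{-y_ir_j}=p_{ij}$, which is rule (ii). The classes are now the blocks.
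\end{proof}

Now admit all of $V$. Let $\pi(1),\ldots,\pi(m)$ be the vertices in order of arrival, and set
\[
S_k=\sum_{j<k}y_{\pi(j)}-E_{\pi(k)} .
\]
The workload $H_k$ found by $\pi(k)$ on arrival satisfies $H_1=0$ and $H_{k+1}=(H_k+S_{k+1}-S_k)^+$. By induction, $H_k=S_k-\min_{j\le k}S_j$. Therefore
\begin{equation}\label{record}
\pi(k)\text{ is the first vertex of its block}\quad\Longleftrightarrow\quad S_k=\min_{j\le k}S_j .
\end{equation}
Assign to $\pi(k)$ the interval $[(k-1)n^{-2/3},kn^{-2/3})$, and define the \emph{exploration walk} $Z_n$ to equal $n^{1/3}S_k$ on this interval. Beyond $mn^{-2/3}$, keep $Z_n$ constant.

The vertices of a block arrive consecutively, so together they occupy an interval. Let $\II_n$ be the family of these intervals, one for each block. By \eqref{record}, $\II_n$ is a function of $Z_n$. By Lemma \ref{lem-queue}, its ranked lengths $\gamma^{(n)}$ have the law of the left side of \eqref{main}. Our task is to show that $\gamma^{(n)}\convd\gamma^*$.

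\paragraph{Clusters as squares.}
For a countable family $\II$ of disjoint intervals in $[0,\infty)$, put
\[
D(\II)=\bigcup_{I\in\II}I\times I .
\]
Thus $(u,v)\in D(\II)$ when $u$ and $v$ lie in a common interval. We write $|\cdot|$ for both length and area.

\begin{Lemma}[Area controls ranked lengths]\label{lem-area}
Let $\II$ and $\JJ$ be two such families, whose ranked lengths $\alpha$ and $\beta$ are square summable. Then
\begin{equation}\label{area}
d(\alpha,\beta)^2\le|D(\II)\,\triangle\,D(\JJ)| .
\end{equation}
\end{Lemma}

\begin{proof}
List the intervals so that $|I_i|=\alpha_i$ and $|J_j|=\beta_j$, adding empty intervals if needed. The right side of \eqref{area} equals $\sum_i\alpha_i^2+\sum_j\beta_j^2-2\sum_{i,j}|I_i\cap J_j|^2$. So we must show that
\begin{equation}\label{overlap}
\sum_{i,j}|I_i\cap J_j|^2\le\sum_i\alpha_i\beta_i .
\end{equation}
Let $\kappa_{ij}=|I_i\cap J_j|^2/(\alpha_i\beta_j)$, with $0/0=0$. Since $\kappa_{ij}\le|I_i\cap J_j|/\alpha_i$, each row of $\kappa$ has sum at most $1$. By symmetry, so does each column. Hence, for $\xi,\eta>0$,
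\[
\sum_{i,j}\kappa_{ij}\indic{\alpha_i>\xi}\indic{\beta_j>\eta}
\le\min\big(\#\{i:\alpha_i>\xi\},\#\{j:\beta_j>\eta\}\big)
=\sum_i\indic{\alpha_i>\xi}\indic{\beta_i>\eta},
\]
where the equality holds because both sequences are non-increasing. Integrating over $\xi$ and $\eta$ gives \eqref{overlap}.
\end{proof}

The lemma replaces a question about all excursions by a question about two fixed times $u<v$. Whether $u$ and $v$ lie in a common interval depends on whether the walk reaches a new minimum between them. This property is stable under uniform convergence unless two Brownian minima are equal, which has probability zero. Dominated convergence then takes care of every bounded part of the quadrant. The area far from the origin is small because the vertices that arrive late form a subcritical graph.

\subsection{Discussion}\label{sec-disc}

\paragraph{Comparison to earlier proofs.}
Theorem \ref{thm-main} goes back to Aldous \cite{Aldous}, who treated the Erd\H{o}s--R\'enyi graph and, in his Proposition 4, the total weights of rank-1 components. The proof in \cite{BHL} applies martingale and supermartingale estimates to a breadth-first walk in size-biased order, and refers to \cite{Aldous} for the step from the walk to the sizes. Turova \cite{Turova} independently treated i.i.d.\ weights. The encodings of Limic \cite{Limic}, Martin and R\'ath \cite{MR}, and Broutin, Duquesne and Wang \cite{BDW} turn the walk into a sum of independent terms. They give the shortest route to the walk limit that we know, and they are our starting point.

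On that route, three tasks remain once the walk has converged. One must match individual excursions of the walk with those of the limit, which needs almost sure properties of the whole limiting path, such as the absence of flat stretches of the minimum spanning several excursions. One must upgrade to $\ell^2$, classically through the size-biased point processes of \cite{Aldous,AL}. Finally, one must pass from component weights to vertex counts.

The simplification offered here concerns these tasks. Lemma \ref{lem-area} removes the first: no excursion is ever matched, and the only regularity required of the limit is that the minimum over a fixed interval has no atoms. The lemma gives $\ell^2$ convergence directly, with one first moment bound as input. Weights of components never appear, because the walk is indexed by rank of arrival. Beyond basic probability, we quote only Skorohod's representation theorem, the Cameron--Martin theorem and the convergence criterion for L\'evy processes stated in Section \ref{sec-walk}.

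\paragraph{Sources of the ingredients.}
Lemma \ref{lem-queue} is not new. It is contained in \cite{Limic,MR}, with roots in work of Armend\'ariz and Uribe Bravo discussed in \cite{Limic}, and the queueing language is that of \cite{BDW}. Viewing the walk as a L\'evy process with repeated jumps removed is an idea from \cite{AL,BDW}. Path counting is a standard bound on the susceptibility. Dhara, van der Hofstad, van Leeuwaarden and Sen \cite{DHLS} apply such a bound to the unexplored part of a critical configuration model. In Section \ref{sec-late} we do the same, but average over the unexplored set, so that no concentration estimate for it is needed.

Lemma \ref{lem-area} is a case of the Hoffman--Wielandt inequality \cite{HW}, since the lengths in $\II$ are the nonzero eigenvalues of the integral operator with kernel $\mathbf 1_{D(\II)}$. Our proof adapts the usual doubly stochastic argument. For nested partitions the inequality is essentially \cite[Lemma 17]{Aldous}. Counting the pairs on which two partitions disagree is also classical in cluster analysis; see \cite{Meila}. We have not seen the inequality used to deduce convergence of excursion lengths from convergence of paths.

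\paragraph{Enumerative approaches.}
Sun \cite{Sun} recently derived the $\ell^2$ limit for the Erd\H{o}s--R\'enyi graph from Wright's enumeration and factorial moments. Hu and Sun \cite{HS} extended that method to obtain point process limits for kernels of finite and compact type. Their kernels are bounded, so those results do not include Theorem \ref{thm-main}.

\section{Weak convergence of the walk and of the cluster sizes}\label{sec-walk}

We need two facts about the queue. The first describes the walk on bounded intervals, and the second bounds what happens afterwards.

\begin{Theorem}[Limit of the exploration walk]\label{thm-walk}
Under \eqref{hyp}, $Z_n\convd W_*$ in the Skorohod $J_1$ topology on $[0,\infty)$.
\end{Theorem}

\begin{Proposition}[Late clusters are small]\label{prop-late}
Let $R_n(T)$ be the sum of $|I|^2$ over those $I\in\II_n$ that are contained in $(T,\infty)$. Under \eqref{hyp}, for every $\eps>0$,
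\[
\lim_{T\to\infty}\limsup_{n\to\infty}\prob(R_n(T)>\eps)=0 .
\]
\end{Proposition}

We first deduce the main theorem from these. Theorem \ref{thm-walk} is proved in the rest of this section, and Proposition \ref{prop-late} in Section \ref{sec-late}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
The process $W_*$ is continuous. By Skorohod's representation theorem, we may therefore assume that almost surely $Z_n\to W_*$ uniformly on bounded intervals. As $\II_n$ is a function of $Z_n$, the laws of $\gamma^{(n)}$ and $R_n(T)$ are unaffected. Let $\II$ be the family of excursion intervals of $W_*$, and write $D_n=D(\II_n)$ and $D=D(\II)$.

\medskip\noindent
\emph{Step 1: two fixed times.} For $0<u<v$, let
\[
\Delta_f(u,v)=\inf_{[u,v]}f-\inf_{[0,u]}f .
\]
If $\Delta_{W_*}(u,v)>0$, then $W_*$ stays above its running minimum on $[u,v]$, so $(u,v)\in D$. If $\Delta_{W_*}(u,v)<0$, then $W_*$ attains a new minimum in $(u,v]$, so $(u,v)\notin D$. By \eqref{record}, the same two implications hold for $Z_n$ and $D_n$ as soon as $mn^{-2/3}>v$. Since $\Delta_{Z_n}(u,v)\to\Delta_{W_*}(u,v)$, it follows that
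\begin{equation}\label{pointwise}
\mathbf 1_{D_n}(u,v)=\mathbf 1_D(u,v)\ \text{ for all large $n$,}\qquad\text{whenever }\Delta_{W_*}(u,v)\ne0 .
\end{equation}

For fixed $0<u<v$, the variable
\[
\Delta_B(u,v)=\Big(\min_{[u,v]}B-B(u)\Big)+\Big(B(u)-\min_{[0,u]}B\Big)
\]
is a sum of two independent terms. The first has a density, by the reflection principle, so $\prob(\Delta_B(u,v)=0)=0$. By the Cameron--Martin theorem, the laws of $W_*$ and $\sqrt aB$ on $[0,v]$ are equivalent. Hence also $\prob(\Delta_{W_*}(u,v)=0)=0$. By Fubini's theorem, \eqref{pointwise} and symmetry, almost surely
\begin{equation}\label{ae}
\mathbf 1_{D_n}\to\mathbf 1_D\qquad\text{Lebesgue-almost everywhere on }[0,\infty)^2 .
\end{equation}

\noindent
\emph{Step 2: the area far from the origin.} Fix $T>0$. Since $W_*(s)\to-\infty$, there is a random $L>T$ with $\Delta_{W_*}(T,L)<0$. By \eqref{pointwise}, for large $n$ no interval of $\II_n$ contains both $T$ and $L$. Each interval then lies in $[0,L]$ or in $(T,\infty)$, so that
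\begin{equation}\label{outside}
|D_n\setminus[0,L]^2|\le R_n(T)\qquad\text{for all large }n .
\end{equation}
By \eqref{ae} and Fatou's lemma, $|D|\le L^2+\liminf_nR_n(T)$. Thus $\prob(|D|=\infty)\le\limsup_n\prob(R_n(T)>1)$ for every $T$. Proposition \ref{prop-late} shows that $|D|<\infty$ almost surely, that is, $\gamma^*$ is square summable.

\medskip\noindent
\emph{Step 3: dominated convergence.} The set $K=D\cup[0,L]^2$ has finite area, so \eqref{ae} gives $|(D_n\triangle D)\cap K|\to0$ almost surely. The rest of $D_n\triangle D$ lies in $D_n\setminus[0,L]^2$. By Lemma \ref{lem-area} and \eqref{outside}, almost surely,
\[
d(\gamma^{(n)},\gamma^*)^2\le|D_n\triangle D|\le R_n(T)+o(1).
\]
Consequently, for every $\eps>0$,
\[
\limsup_{n\to\infty}\prob\big(d(\gamma^{(n)},\gamma^*)^2>2\eps\big)\le\limsup_{n\to\infty}\prob(R_n(T)>\eps).
\]
Letting $T\to\infty$ and using Proposition \ref{prop-late} completes the proof.
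\end{proof}

We turn to Theorem \ref{thm-walk}. Put $x_i=n^{-1/3}w_i$. Then $r_i=nqx_i$ with $nq\to1/\mu$, and \eqref{hyp} gives
\begin{equation}\label{small}
\max_ix_i\to0,\qquad\max_ir_i\to0,\qquad n^{-2/3}\sum_ir_i\to1,
\end{equation}
and
\begin{equation}\label{sums}
\sum_ix_ir_i=n^{1/3}+t+o(1),\qquad\sum_ix_i^2r_i\to a,\qquad\sum_ix_ir_i^2\to b .
\end{equation}
Realize $E_i$ as the first point of a Poisson process $N_i$ of rate $r_i$, independently for $i\in V$. Define
\[
A_n(s)=\sum_ix_i\,(N_i(s)-1)^+,\qquad F_n(s)=n^{-2/3}\sum_i\indic{E_i\le s},\qquad\tau_n(u)=\inf\{s:F_n(s)>u\}.
\]
For $u<mn^{-2/3}$, the time $\tau_n(u)$ is the arrival time of the vertex whose interval contains $u$.

\begin{Lemma}[Laws of large numbers]\label{lem-lln}
In probability, uniformly on bounded intervals, $A_n(s)\to bs^2/2$ and $\tau_n(u)\to u$.
\end{Lemma}

\begin{proof}
Fix $s$. By \eqref{small} and \eqref{sums},
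\[
\expec[A_n(s)]=\sum_ix_i\big(r_is-1+\e^{-r_is}\big)\to\frac{bs^2}2,\qquad
\expec[F_n(s)]=n^{-2/3}\sum_i\big(1-\e^{-r_is}\big)\to s .
\]
We have $((k-1)^+)^2\le k(k-1)$ for integers $k\ge0$, and $\expec[N_i(s)(N_i(s)-1)]=r_i^2s^2$. So, by independence,
\[
\Var(A_n(s))\le s^2\sum_ix_i^2r_i^2\le s^2\max_ix_i\sum_ix_ir_i^2\to0,\qquad
\Var(F_n(s))\le n^{-2/3}\expec[F_n(s)]\to0 .
\]
Thus $A_n(s)\to bs^2/2$ and $F_n(s)\to s$ in probability. Both processes are non-decreasing and the limits are continuous, so the convergence is uniform on bounded intervals. Finally, if $|F_n(s)-s|<\delta\le1$ for all $s\le T+1$, then $|\tau_n(u)-u|\le\delta$ for all $u\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-walk}]
We use the following criterion \cite[Corollary VII.3.6]{JS}: if $M_n$ and $M$ are L\'evy processes and $M_n(1)\convd M(1)$, then $M_n\convd M$ in the $J_1$ topology.

The process $M_n(s)=\sum_ix_i(N_i(s)-r_is)$ is a L\'evy process. By \eqref{small} and \eqref{sums}, for each $\theta\in\mathbb R$, its characteristic exponent satisfies
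\[
\sum_jr_j\big(\e^{\mathrm i\theta x_j}-1-\mathrm i\theta x_j\big)
=-\frac{\theta^2}2\big(1+O(\max_jx_j)\big)\sum_jx_j^2r_j\to-\frac{a\theta^2}2 .
\]
Hence $M_n\convd\sqrt aB$. Since $\indic{E_i\le s}=N_i(s)-(N_i(s)-1)^+$, we can write
\[
X_n(s):=\sum_ix_i\indic{E_i\le s}-n^{1/3}s=M_n(s)+\Big(\sum_ix_ir_i-n^{1/3}\Big)s-A_n(s).
\]
By \eqref{sums} and Lemma \ref{lem-lln}, the last two terms tend to $st$ and $-bs^2/2$, in probability and uniformly on bounded intervals. Therefore $X_n\convd W_*$.

It remains to change time. We have $X_n(E_{\pi(k)}-)=n^{1/3}S_k$, so $Z_n(u)=X_n(\tau_n(u)-)$ for $u<mn^{-2/3}$. The limit of $X_n$ is continuous, and $\tau_n$ tends to the identity by Lemma \ref{lem-lln}. It follows that $\sup_{u\le T}|Z_n(u)-X_n(u)|\to0$ in probability for every $T$. Hence $Z_n\convd W_*$.
\end{proof}

\section{Late clusters: Proof of Proposition \ref{prop-late}}\label{sec-late}

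Fix $T>\max(0,t/b)$. Let $Q_n$ be the sum of the squared cardinalities of the blocks whose first vertex arrives after time $T$. By Lemma \ref{lem-lln}, $\tau_n(2T)>T$ with probability tending to $1$, and on this event
\begin{equation}\label{RQ}
R_n(2T)\le n^{-4/3}Q_n .
\end{equation}
We bound $\expec[Q_n]$ by restarting the queue and counting paths.

\paragraph{Restarting the queue.}
Let $U=\{i\in V:E_i>T\}$, and consider a second queue that admits only the vertices of $U$. Its workload never exceeds that of the original queue. So if an original busy period begins after time $T$, both queues are empty just before it, and from then on they receive the same arrivals. Every block counted by $Q_n$ is therefore a block of the second queue.

Given $U$, the variables $(E_i-T)_{i\in U}$ are independent exponentials with rates $r_i$, so Lemma \ref{lem-queue} applies to the second queue. Let $G$ be a copy of $\GG_n^t(\bfw)$ independent of $U$. We conclude that $\expec[Q_n]$ is at most the expected number of ordered pairs in $U^2$ that are connected in the subgraph of $G$ induced by $U$.

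\paragraph{Counting paths.}
At most $n$ of these pairs are on the diagonal. Each other pair is joined by a path of distinct vertices $i_0,\ldots,i_k\in U$ with $k\ge1$. The vertices belong to $U$ independently, with probabilities $\e^{-r_iT}$, and $p_{ij}\le qw_iw_j$. Dropping the requirement that the two endpoints lie in $U$, we obtain
\begin{equation}\label{paths}
\expec[Q_n]\le n+\sum_{k\ge1}\ \sum_{i_0,\ldots,i_k}\ \prod_{h=1}^kqw_{i_{h-1}}w_{i_h}\prod_{h=1}^{k-1}\e^{-r_{i_h}T}
=n+ql_n^2\sum_{k\ge1}\rho_n^{k-1},
\end{equation}
where $\rho_n=q\sum_iw_i^2\e^{-r_iT}$. By \eqref{small}, $\e^{-r_iT}=1-(1+o(1))r_iT$ uniformly in $i$. So \eqref{sums} gives
\[
\rho_n=n^{-1/3}\sum_ix_ir_i\e^{-r_iT}=1-(bT-t+o(1))\,n^{-1/3}.
\]
Since $bT>t$, the series in \eqref{paths} converges for large $n$. As $ql_n^2=(\mu+o(1))n$, we find that
\[
\limsup_{n\to\infty}n^{-4/3}\expec[Q_n]\le\frac{\mu}{bT-t}.
\]
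By \eqref{RQ} and Markov's inequality,
\[
\limsup_{n\to\infty}\prob(R_n(2T)>\eps)\le\frac{\mu}{\eps(bT-t)},
\]
which tends to $0$ as $T\to\infty$. This proves Proposition \ref{prop-late}, and with it Theorem \ref{thm-main}. \qed

\end{document}
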